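# Holonomic difference modules on abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an abelian variety of dimension $n$ and let $\Gamma$ be a lattice of translations of rank $n$ which meets every abelian subvariety $B$ in rank at most $\dim B$. We construct the category of holonomic difference modules on $(X,\Gamma)$. Its objects have finite length and finite-dimensional Ext groups, and it is stable under inverse images, direct images, tensor products and duality. Every integrable difference system, of any rank, has a smallest lattice, and this lattice is holonomic. For powers of an elliptic curve, this extends Zeilberger's holonomic systems approach to the elliptic level.

**Contents.** Introduction. Notation. 1. Preliminaries on equivariant sheaves. 2. Bernstein's inequality and duality. 3. A criterion along the flats. 4. Stability of holonomicity. 5. Holonomicity of integrable systems. 6. Application to summation.

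## Introduction

In order to continue the powers of a polynomial analytically, Bernstein [Ber72] singled out the modules of minimal growth over the Weyl algebra. These *holonomic* modules have three basic properties.

1. They have finite length, and over a point they are the finite-dimensional vector spaces.
2. Every integrable system with rational coefficients comes from one of them.
3. They are stable under inverse images, direct images, tensor products and duality.

Zeilberger [Zei90] used these properties to show that iterated sums and products of special functions satisfy linear recurrences. There are analogous categories for difference equations on powers of the additive group (Loeser and Sabbah [LS91]) and of the multiplicative group (Sabbah [Sab93]; see also [WZ92], [GL16]).

The remaining connected groups of dimension one are the elliptic curves. The associated special functions, the elliptic hypergeometric functions, have been studied since [FT97]. Integrable systems with elliptic coefficients appear in [Eti93, §5], and understanding them in several variables is among the open problems listed in [Spi08]. In one variable there are module-theoretic treatments [Rai16], [dS20]. In several variables, recurrences and finite-dimensional cohomology groups have been obtained for particular integrals [Rai05], [RS07], [IN19]. To our knowledge, no category with properties 1–3 has been constructed at this level. The classical proofs do not apply as they stand: there is no invariant affine open set on which to form a ring of operators, and no Mellin transform within the theory to turn summation into restriction.

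We construct such a category, on any abelian variety $X$ with a lattice $\Gamma$ as in the abstract. Holonomicity is defined by minimal growth. To prove stability we replace this condition by an equivalent one, which concerns only the stalks of the module and is preserved by proper direct images.

The paper is organized as follows.

The first section attaches Hilbert polynomials and Ext sheaves to equivariant sheaves. In the second we prove Bernstein's inequality (2.5), define holonomic modules, and show that they have finite length and a duality (2.7, 2.8).

The third section contains the criterion. Call an irreducible subvariety a *flat* if its stabilizer in $\Gamma$ has rank equal to its dimension. A finitely generated module is holonomic if and only if, along each flat and away from the smaller flats, it agrees with a coherent sheaf (3.5). One implication rests on a compactness argument of Bieri and Strebel [BS80]. For the other we divide by the largest holonomic submodule and argue at a generic point. This technique is used for arithmetic $\mathcal D$-modules by Caro [Car09, §§2 and 8], where it also serves to control direct images.

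In the fourth section we prove stability under inverse images and tensor products (4.2) and under direct images (4.4). We deduce that Ext groups are finite-dimensional (4.5) and that Euler characteristics are non-negative (4.6).

In the fifth section we show that every integrable system has a smallest lattice, that this lattice is holonomic, and that the singularities of the system lie on flats (5.1). The last statement is an analogue, in arbitrary rank, of the Ore–Sato theorem. We also classify the simple holonomic modules.

In the last section we define holonomic sequences, with theta functions in the role of polynomials. They satisfy linear recurrences, are determined by these and finitely many values, and are closed under sums, products, substitutions and multiple summation (6.3). We do not discuss algorithms or contour integrals.

## Notation

The field $k$ is algebraically closed, of any characteristic. Points are scheme-theoretic. Sheaves are quasi-coherent, except for the sheaf $\mathcal S$ of Section 6. The letter $X$ denotes an abelian variety of dimension $n$, and $L$ a very ample line bundle on it. We write $h^b=\dim_k H^b(X,-)$.

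For $a\in X(k)$, $a_*F$ is the direct image of $F$ under translation by $a$. If $F$ is a subsheaf of a sheaf on which $a$ acts, $aF$ denotes the image of $a_*F$.

We use the following standard facts [Mum70]. An ample line bundle $A$ on $X$ has no higher cohomology, every line bundle algebraically equivalent to $A$ is a translate of $A$, and $A^m$ is globally generated for $m\ge2$. For coherent $F$, the number $\chi(a_*F\otimes L^m)$ does not depend on $a$. Moreover $h^0(F)\le h^0(F\otimes A)$ for any globally generated line bundle $A$, since $A$ has a section vanishing at no associated point of $F$. In particular $h^0(F\otimes L^m)$ is non-decreasing in $m$.

## 1. Preliminaries on equivariant sheaves

**1.1 (Modules).** Let $\Sigma$ be $\mathbb N^r$ or $\mathbb Z^r$, equipped with a homomorphism to $X(k)$, not necessarily injective. A *$\Sigma$-module* is a sheaf $M$ with morphisms $\sigma_*M\to M$, $\sigma\in\Sigma$, satisfying the axioms of an action. The forgetful functor has the exact left adjoint
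$$\operatorname{Ind}F=\bigoplus_{\sigma\in\Sigma}\sigma_*F .$$
A module is *finitely generated* if it is a quotient of $\operatorname{Ind}F$ with $F$ coherent. It is *standard* if it equals $\operatorname{Ind}F$ with $F$ a vector bundle. When $\Sigma=\mathbb N^r$, we write its elements as monomials in $T_1,\dots,T_r$ and grade them by total degree.

**Lemma 1.2.** *Finitely generated modules are noetherian. Hence they have left resolutions by standard modules.*

*Proof.* For $\mathbb N^r$ we use induction on $r$. Let $P$ be a noetherian $\mathbb N^{r-1}$-module and $N$ a submodule of $\bigoplus_{i\ge0}(T_r^i)_*P$. The leading coefficients of $N$ in degree $i$, translated back into $P$, form an increasing chain of submodules of $P$. Hilbert's argument then shows that $N$ is finitely generated. The case of $\mathbb Z^r$ follows, because a submodule of $\operatorname{Ind}_{\mathbb Z^r}F$ is generated by its intersection with $\operatorname{Ind}_{\mathbb N^r}F$. ∎

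**Lemma 1.3.** *Let $N=\bigoplus N_i$ be a finitely generated graded $\mathbb N^r$-module.*

1. *There is $m_0$ such that $H^b(X,a_*N_i\otimes L^m)=0$ for all $b>0$, $i\in\mathbb Z$, $a\in X(k)$ and $m\ge m_0$.*
2. *We have $\sum_i\chi(N_i\otimes L^m)\,t^i=Q(t,m)/(1-t)^r$ with $Q\in\mathbb Q[t^{\pm1},m]$.*

*Proof.* Choose an exact sequence $P_n\to\dots\to P_0\to N\to0$ in which each $P_l$ is a finite sum of shifts of modules $\operatorname{Ind}L^{-c}$. If $m$ exceeds all these $c$, every $a_*(P_l)_i\otimes L^m$ is a sum of ample line bundles. Assertion 1 follows by dimension shifting.

The kernel and cokernel of $T_{r*}N\to N$ are killed by $T_r$, so they are finitely generated over $\mathbb N^{r-1}$. Since $\chi(-\otimes L^m)$ is additive and invariant under translation, assertion 2 follows by induction on $r$. ∎

The case $r=0$ applies to a single coherent sheaf.

**1.4 (Dimension of a graded module).** By 1.3, the function
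$$H_N(j)=\sum_{i\le j}h^0(N_i\otimes L^j)$$
is, for large $j$, polynomial in $j$ and additive in short exact sequences. Let $\dim N$ be its degree, with $\dim0=-\infty$. It is unchanged by translating $N$ or shifting its grading. For $r=0$ it is the dimension of the support.

**Lemma 1.5.** *Let $T$ be one of the $T_i$. Then $\dim N\le\dim(N/TN)+1$, with equality if $T$ acts injectively on $N$.*

*Proof.* Put $\bar N=N/TN$. For large $m$ and all $i$, 1.3 gives
$$h^0(N_i\otimes L^m)\le\sum_{l\le i}h^0(\bar N_l\otimes L^m),$$
with equality if $T$ is injective. So $H_N(j)\le(j+c)H_{\bar N}(j)$ for a constant $c$. If $T$ is injective, summing over $j<i\le2j$ with $m=2j$ gives $H_N(2j)\ge jH_{\bar N}(j)$. ∎

**1.6 (Ext sheaves).** Let $\Sigma^-$ be $\Sigma$ with the opposite homomorphism to $X(k)$. For a standard module $P=\operatorname{Ind}_\Sigma F$, put $P^\vee=\operatorname{Ind}_{\Sigma^-}F^\vee$. A morphism $\operatorname{Ind}F\to\operatorname{Ind}G$ is a finite family of maps $F\to\sigma_*G$. Transposing and translating them gives maps $G^\vee\to(-\sigma)_*F^\vee$. Thus $P\mapsto P^\vee$ is a contravariant functor, and $P^{\vee\vee}=P$. It takes the action map $\sigma_*P\to P$ to a translate of the action map of $\sigma$ on $P^\vee$.

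For an affine open set $\iota:U\hookrightarrow X$, let $J_U=\operatorname{Ind}_\Sigma\iota_*\mathcal O_U$. By adjunction,
$$\operatorname{Hom}_\Sigma(P,J_U)=\bigoplus_\sigma F^\vee(U+\sigma)=P^\vee(U),\qquad \operatorname{Ext}^i_\Sigma(P,J_U)=H^i(X,F^\vee\otimes J_U)=0\quad(i>0).$$
Given a standard resolution $P_\bullet\to M$, put $E^i(M)=H^i(P_\bullet^\vee)$. Then
$$E^i(M)(U)=\operatorname{Ext}^i_\Sigma(M,J_U),\tag{1.6.1}$$
and the restriction maps and the actions of $\mathcal O_X$ and $\Sigma^-$ are induced by maps between the $J_U$. So the $E^i(M)$ are finitely generated $\Sigma^-$-modules, independent of the resolution, and they fit into long exact sequences. The same holds with gradings. If $\Sigma$ is a group, we identify $\Sigma^-$-modules with $\Sigma$-modules by $\sigma\mapsto-\sigma$.

The proof of the next result follows the usual induction for graded rings with a normal element [Lev92].

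**Proposition 1.7.** *Let $N$ be a finitely generated graded $\mathbb N^r$-module. Then $E^i(N)=0$ for $i<n+r-\dim N$, and $\dim E^i(N)\le n+r-i$ for all $i$.*

*Proof.* For $r=0$ these are the usual properties of $\mathcal Ext^i(N,\mathcal O_X)$ on a smooth variety. Let $r\ge1$ and $T=T_r$. Both assertions are stable under extensions, so by 1.2 we may assume that $T$ is either zero or injective on $N$. We suppress translations and shifts of grading.

Suppose $TN=0$. Let $I$ denote induction from $\mathbb N^{r-1}$ to $\mathbb N^r$, and let $E'^i$ denote the Ext sheaves for $\mathbb N^{r-1}$. There is an exact sequence
$$0\to I(N)\xrightarrow{T}I(N)\to N\to0.$$
Inducing a resolution gives $E^i(I(N))=I(E'^i(N))$, on which $T$ is injective with cokernel $E'^i(N)$. Hence $E^i(N)\simeq E'^{i-1}(N)$, and the induction hypothesis applies.

Suppose $T$ is injective. The long exact sequence gives an injection
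$$E^i(N)/TE^i(N)\hookrightarrow E^{i+1}(N/TN).$$
By the first case and 1.5, the target has dimension at most $n+r-i-1$, and it vanishes if $i<n+r-\dim N$. Applying 1.5 to $E^i(N)$ gives both assertions. ∎

## 2. Bernstein's inequality and duality

**Definition 2.1.** An *admissible pair* $(X,\Gamma)$ consists of an abelian variety $X$ and a free subgroup $\Gamma\subset X(k)$ of rank $n=\dim X$ such that $\operatorname{rk}(\Gamma\cap B)\le\dim B$ for every abelian subvariety $B$.

For an irreducible closed subset $Z\subset X$, put $\Gamma_Z=\{\gamma\in\Gamma: Z+\gamma=Z\}$. We call $Z$ a *flat* if $\operatorname{rk}\Gamma_Z=\dim Z$. For example, $X$ and all closed points are flats.

From now on $(X,\Gamma)$ is admissible, and *module* means $\Gamma$-module.

**Lemma 2.2.**

1. *We have $\operatorname{rk}\Gamma_Z\le\dim Z$ for every irreducible closed $Z$. Every flat is a translate of an abelian subvariety in which $\Gamma_Z$ is dense.*
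2. *If $Z,Z'$ are flats, so are $Z+Z'$ and the components of $Z\cap Z'$. The group $\Gamma_Z+\Gamma_{Z'}$ has finite index in $\Gamma_{Z+Z'}$.*
3. *A product of admissible pairs is admissible. If $W$ is a flat, then $(W,\Gamma_W)$ is admissible for any choice of origin on $W$.*

*Proof.* 1. Let $B$ be the identity component of the closure of $\Gamma_Z$. It stabilizes $Z$, so
$$\operatorname{rk}\Gamma_Z\le\operatorname{rk}(\Gamma\cap B)\le\dim B\le\dim Z.$$
If equality holds, $Z$ is a translate of $B$.

2. Let $Z,Z'$ be translates of abelian subvarieties $B,C$, and let $D$ be the reduced identity component of $B\cap C$. Then
$$\operatorname{rk}(\Gamma_B+\Gamma_C)+\operatorname{rk}\Gamma_D=\dim B+\dim C=\dim(B+C)+\dim D.$$
Each term on the left is at most the corresponding term on the right, so both inequalities are equalities. The components of $Z\cap Z'$ are translates of $D$.

3. Let $C\subset X\times Y$ be an abelian subvariety, and let $\Lambda$ be the lattice of $Y$. The ranks of the kernel and image of $(\Gamma\times\Lambda)\cap C\to\Lambda$ are bounded by the dimensions of the kernel and image of $C\to Y$. The assertion on $W$ is immediate. ∎

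In particular $(E^n,(\mathbb Zq)^n)$ is admissible for every elliptic curve $E$ and every non-torsion point $q$. This is the setting of elliptic difference equations.

**2.3 (Dimension of a module).** Fix a basis $e_1,\dots,e_n$ of $\Gamma$, and let $|\cdot|$ be the corresponding $\ell^1$-norm. Send the generators $T_0,T_1,\dots,T_n$ of $\mathbb N^{n+1}$ to $0,e_1,\dots,e_n$. For a graded $\mathbb N^{n+1}$-module $N$, the degree zero part
$$\operatorname{loc}N=N[T_0^{-1},\dots,T_n^{-1}]_0$$
is a $\Gamma$-module, with $e_i$ acting as $T_i/T_0$. The functor $\operatorname{loc}$ is exact, preserves standard modules and commutes with transposition. Hence it commutes with the $E^i$.

A *model* of a finitely generated module $M$ is a finitely generated graded submodule $N\subset\bigoplus_{j\in\mathbb Z}M$ with $\operatorname{loc}N=M$. If a coherent subsheaf $F$ generates $M$, one model is
$$N_j=\sum_{\gamma\in\mathbb N^n,\ |\gamma|\le j}\gamma F.\tag{2.3.1}$$
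For large $j$, the function $h_N(j)=h^0(N_j\otimes L^j)$ equals the polynomial $H_{N/T_0N}(j)$. Write its leading term as $e(M)j^{d(M)}/d(M)!$. If $M\ne0$, then $e(M)$ is a positive integer.

These numbers do not depend on the model. Indeed, if $N'$ is another one, finite generation gives $\gamma$ and $c\ge0$ with $N'_j\subset\gamma N_{j+c}$ for all $j$. Then $h_{N'}(j)\le h_N(j+c)$ for large $j$, by 1.3.

A model of $M$ induces models of its submodules and quotients. So in a short exact sequence, $d$ of the middle term is the maximum of the other two, and $e$ is additive when the three dimensions agree.

By 1.5, a model satisfies $\dim N=d(M)+1$. Any finitely generated graded $N$ surjects onto a model of $\operatorname{loc}N$, so
$$d(\operatorname{loc}N)\le\dim N-1.\tag{2.3.2}$$

Finally, put $F_j=\sum_{|\gamma|\le j}\gamma F$. For the model (2.3.1), $F_j$ contains $N_j$ and lies in a translate of $N_{(n+1)j}$. Hence
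$$h^0(a_*F_j\otimes L^j)\asymp j^{d(M)}\quad(j\to\infty),\ \text{uniformly in }a\in X(k).\tag{2.3.3}$$
All norms on $\Gamma$ are comparable, and for another very ample $L'$ the bundle $L^c\otimes L'^{-1}$ is globally generated for large $c$. So $d(M)$ depends neither on the basis nor on $L$.

The sheaves $F^w$ below are analogues of the trailing coefficient modules of Brookes and Groves [BG00].

**Lemma 2.4.** *Let $F\subset M$ be a coherent generating subsheaf and let $w:\Gamma\to\mathbb R$ be a homomorphism, possibly zero. Put*
$$M^{>c}=\sum_{w(\gamma)>c}\gamma F,\qquad F^w=F/(F\cap M^{>0}).$$
*For every irreducible component $Z$ of $\operatorname{Supp}F^w$,*
$$d(M)\ge n+\dim Z-\operatorname{rk}(\Gamma_Z\cap\ker w).$$

*Proof.* Choose a non-zero subsheaf $G\subset F^w$ which is a torsion-free $\mathcal O_Z$-module. To find one, take the subsheaf killed by the ideal of $Z$ and multiply it by a high power of the annihilator of its torsion (Artin–Rees). Let $G'\subset F$ be the preimage of $G$.

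Put $\Gamma'=\Gamma_Z\cap\ker w$ and $\rho=n-\operatorname{rk}\Gamma'$. For some $\varepsilon>0$ and all large $j$, the ball $|\gamma|\le j$ contains a set $S_j$ of at least $\varepsilon j^\rho$ elements that are distinct modulo $\Gamma'$.

If $w(\gamma)=c$, then $\gamma_*G$ is a subsheaf of $M/M^{>c}$. For the $\gamma\in S_j$ with $w(\gamma)=c$, the varieties $Z+\gamma$ are distinct. These subsheaves $\gamma_*G$ are therefore in direct sum: the kernel of $\bigoplus\gamma_*G\to M/M^{>c}$ vanishes at every associated point of the source.

By 1.3, for $j$ large independently of $\gamma$, the map
$$H^0(\gamma G'\otimes L^j)\to H^0(\gamma_*G\otimes L^j)$$
is onto, and its target has dimension $\chi(G\otimes L^j)\asymp j^{\dim Z}$. For each $\gamma\in S_j$, lift a basis of the target. All these lifts lie in $H^0(F_j\otimes L^j)$. They are linearly independent: given a non-trivial relation, take the least value $c$ of $w(\gamma)$ occurring in it and reduce modulo $M^{>c}$ to get a contradiction. By (2.3.3), $d(M)\ge\rho+\dim Z$. ∎

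**Theorem 2.5 (Bernstein's inequality).** *Every non-zero finitely generated module $M$ satisfies $d(M)\ge n$. If $d(M)=n$, then for all $F$ and $w$ as in 2.4, every component $Z$ of $\operatorname{Supp}F^w$ is a flat and $w(\Gamma_Z)=0$.*

*Proof.* For the inequality, take $w=0$ in 2.4 and use 2.2.1. If $d(M)=n$, then
$$\dim Z\le\operatorname{rk}(\Gamma_Z\cap\ker w)\le\operatorname{rk}\Gamma_Z\le\dim Z,$$
which gives the second assertion. ∎

**Definition 2.6.** A module $M$ is *holonomic* if it is finitely generated and $d(M)\le n$.

If $W$ is a flat and $N$ is a module on $(W,\Gamma_W)$, we write $\operatorname{Ind}_WN$ for the $\Gamma$-module $\bigoplus_{\gamma\in\Gamma/\Gamma_W}\gamma_*N$.

**Proposition 2.7.**

1. *Holonomic modules are stable under submodules, quotients and extensions. A holonomic module $M$ has length at most $e(M)$.*
2. *The module $\mathcal O_X$ is holonomic, and so is the external product of two holonomic modules.*
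3. *If $N$ is holonomic on a flat $W$, then $\operatorname{Ind}_WN$ is holonomic.*

*Proof.* Assertion 1 follows from 2.3 and 2.5. Assertion 2 follows from (2.3.3) and the Künneth formula.

For 3, the ball $|\gamma|\le j$ meets $O(j^{n-\dim W})$ cosets of $\Gamma_W$. Its trace on each lies in a translate of a ball of radius $O(j)$ in $\Gamma_W$. Any translate of $L$ restricts on $W$ to a translate of $L|_W$. So by (2.3.3) on $W$, each coset contributes $O(j^{\dim W})$ to $h^0(F_j\otimes L^j)$, uniformly in the coset. ∎

**Theorem 2.8.** *Let $M$ be a finitely generated module.*

1. *$E^i(M)=0$ for $i>n$, and $M^*:=E^n(M)$ is holonomic.*
2. *$M$ is holonomic if and only if $E^i(M)=0$ for all $i\ne n$.*
3. *The functor $M\mapsto M^*$ is exact on holonomic modules, and $M^{**}\simeq M$.*

*Proof.* Apply 1.7, with $r=n+1$, to a model of $M$. With (2.3.2) we obtain
$$E^i(M)=0\ \text{ for } i<2n-d(M),\qquad d(E^i(M))\le2n-i.$$
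By 2.5 this proves assertion 1, the direct implication in 2, and exactness in 3.

Suppose $E^i(M)=0$ for $i\ne n$, and let $P_\bullet\to M$ be a standard resolution. Then $P_\bullet^\vee$ is quasi-isomorphic to $M^*[-n]$. By assertion 1 and (1.6.1), the functor $\operatorname{Hom}_\Gamma(-,J_U)$ has finite cohomological dimension on finitely generated modules. Its derived functor can therefore be computed on any complex of standard modules, bounded or not. Computing it on $P_\bullet^\vee$, whose transpose is $P_\bullet$, gives $E^n(M^*)\simeq M$. In particular $M$ is holonomic. ∎

## 3. A criterion along the flats

**Notation 3.1.** Let $B$ be a flat containing $0$, and let $W$ be a flat stable under translation by $B$. We write $W_B^\circ$ for the set of points of $W$ that lie in no $B$-stable flat strictly contained in $W$. For $B=\{0\}$ we write $W^\circ$. These sets are stable under $\Gamma_W$.

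We say that a module $M$ is *coherent along the flats* if for every flat $W$ there is a coherent subsheaf $F\subset M$ with $F_x=M_x$ for all $x\in W^\circ$. This property passes to quotients.

**Proposition 3.2.** *Let $M$ be holonomic, and let $B,W$ be as in 3.1. There is a finitely generated $\Gamma_B$-submodule $M'\subset M$ such that $M'_x=M_x$ for all $x\in W_B^\circ$.*

*Proof.* Let $F$ be a coherent generating subsheaf. Choose a Euclidean structure on $(\Gamma/\Gamma_B)\otimes\mathbb R$, and write $\bar\gamma$ for the image of $\gamma$ in this space. For each $R$, the $\gamma$ with $\|\bar\gamma\|\le R$ form finitely many cosets of $\Gamma_B$. By induction on $\|\bar\gamma\|$, it therefore suffices to find $R$ such that
$$(\gamma F)_x\subset\sum_{\|\bar\gamma'\|<\|\bar\gamma\|}(\gamma'F)_x\qquad\text{for }\|\bar\gamma\|>R,\ x\in W_B^\circ.\tag{3.2.1}$$

*Step 1 (A relation in each direction).* Let $u$ be a unit vector. Put $w_u(\gamma)=-\langle u,\bar\gamma\rangle$ and $Z_u=\operatorname{Supp}F^{w_u}$. Since $F$ is noetherian, there is a finite set $S_u\subset\{w_u>0\}$ such that $F_x\subset\sum_{\delta\in S_u}(\delta F)_x$ for $x\notin Z_u$. Translating, we get
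$$(\gamma F)_x\subset\sum_{\delta\in S_u}((\gamma+\delta)F)_x\qquad\text{for }x\notin Z_u+\gamma.\tag{3.2.2}$$

*Step 2 (Distant translates of $Z_u$ miss $W_B^\circ$).* We claim that $|w_u|$ is bounded, say by $c_u$, on the set of $\gamma$ for which $Z_u+\gamma$ meets $W_B^\circ$.

Let $Z$ be one of the finitely many components of $Z_u$. By 2.5 it is a flat with $w_u(\Gamma_Z)=0$. Since $w_u(\Gamma_B)=0$, Lemma 2.2.2 shows that $Z'=Z+B$ is a flat with $w_u(\Gamma_{Z'})=0$. The components of $(Z'+\gamma)\cap W$ are $B$-stable flats. So if $Z+\gamma$ meets $W_B^\circ$, then $W\subset Z'+\gamma$. Two translates of $Z'$ that meet are equal. Hence all such $\gamma$ lie in a single coset of $\Gamma_{Z'}$, on which $w_u$ is constant. This proves the claim.

*Step 3 (Compactness).* We argue as in [BS80]. Choose $\varepsilon_u>0$ smaller than $w_u(\delta)$ for all $\delta\in S_u$. The unit vectors $v$ satisfying
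$$\langle u,v\rangle>\tfrac12,\qquad\langle v,\bar\delta\rangle<-\varepsilon_u\quad(\delta\in S_u)$$
form an open neighbourhood $\Omega_u$ of $u$. Finitely many $\Omega_u$ cover the unit sphere. Take $R>0$ larger than $2c_u$ and $\|\bar\delta\|^2/(2\varepsilon_u)$ for these $u$ and all $\delta\in S_u$.

Let $\|\bar\gamma\|>R$, and choose one of these $u$ with $\bar\gamma/\|\bar\gamma\|\in\Omega_u$. Then $|w_u(\gamma)|>c_u$, so (3.2.2) holds at every $x\in W_B^\circ$. For $\delta\in S_u$,
$$\|\bar\gamma+\bar\delta\|^2\le\|\bar\gamma\|^2-2\varepsilon_u\|\bar\gamma\|+\|\bar\delta\|^2<\|\bar\gamma\|^2.$$
This proves (3.2.1). ∎

**3.3 (Integrable systems).** Let $K=k(X)$. An *integrable system* is a finite-dimensional $K$-vector space $V$ with a semilinear action of $\Gamma$. In a basis, it is a compatible family of equations $y(x+e_i)=A_i(x)y(x)$ with $A_i\in\mathrm{GL}_m(K)$. We regard $V$ as a constant sheaf. A *lattice* of $V$ is a $\Gamma$-submodule whose generic stalk is $V$.

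As for $\mathcal D$-modules ([Kas78], [Car09, §2]), the top Ext sheaf produces holonomic objects.

**Lemma 3.4.** *Every integrable system $V$ has a holonomic lattice.*

*Proof.* Let $M$ be any finitely generated lattice of the dual system $V^\vee$. By 2.8.1, $M^*$ is holonomic. It suffices to show that its generic stalk is $V$, for then its image in $V$ is a holonomic lattice.

Let $A=K\rtimes\Gamma$ be the skew group ring. At the generic point, standard modules become free $A$-modules and transposition becomes $\operatorname{Hom}_A(-,A)$. Here right modules are turned into left modules by $a\gamma\mapsto\gamma^{-1}a$, with $\Gamma$ written multiplicatively. By Poincaré duality for $\Gamma\simeq\mathbb Z^n$, the generic stalk of $M^*$ is
$$\operatorname{Ext}^n_A(V^\vee,A)=H^n(\Gamma,V\otimes_KA)\simeq H_0(\Gamma,V\otimes_KA).$$
The map $v\otimes\gamma\mapsto\gamma^{-1}v$ identifies the last module with $V$. ∎

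**Lemma 3.5a.** *Let $Q\ne0$ be a module which is coherent along the flats. Then $Q$ contains $\operatorname{Ind}_WN$ for some flat $W$ and some non-zero torsion-free holonomic module $N$ on $W$.*

*Proof.* Choose an associated point $\xi$ of $Q$ whose closure $Z$ has minimal dimension. Let $W$ be a flat of minimal dimension containing $\xi$, so that $\xi\in W^\circ$. Let $F\subset Q$ be a coherent subsheaf that agrees with $Q$ on $W^\circ$.

The points $\xi+\gamma$, for $\gamma\in\Gamma_W$, lie in $W^\circ$ and are associated to $Q$. So they are associated to $F$, and there are only finitely many of them. Hence $\operatorname{rk}\Gamma_Z\ge\operatorname{rk}\Gamma_W=\dim W$, and 2.2.1 forces $Z=W$.

Let $N'\subset Q$ be the subsheaf killed by the ideal of $W$. It is a module on $(W,\Gamma_W)$, and it is torsion-free by the minimality of $\dim Z$. Its generic stalk $V$ is non-zero, and is finite-dimensional because $V\subset Q_\xi=F_\xi$. By 3.4, $V$ has a holonomic lattice $H$. Then $N=N'\cap H$ is non-zero and holonomic. Distinct translates of $W$ are disjoint, so $\operatorname{Ind}_WN\to Q$ is injective. ∎

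**Theorem 3.5.** *A finitely generated module is holonomic if and only if it is coherent along the flats.*

*Proof.* The direct implication is 3.2 with $B=\{0\}$.

Conversely, let $M$ be finitely generated and coherent along the flats. Being noetherian, it has a largest holonomic submodule $M_h$. The quotient $M/M_h$ is coherent along the flats, and by 2.7.1 it has no non-zero holonomic submodule. By 3.5a and 2.7.3 it is zero. ∎

**Remarks 3.6.** 1. Every point lies in some $W^\circ$, so all stalks of a holonomic module are finitely generated over the local rings. For difference modules on the affine line this is [Her18, Proposition 2.4].

2. Finiteness of the stalks alone does not imply holonomicity. Let $k=\mathbb C$ and let $C\subset E^2$ be a curve of geometric genus at least $2$. The module $\operatorname{Ind}\mathcal O_C$ has dimension $3$, but its stalks are finitely generated by Faltings' theorem.

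## 4. Stability of holonomicity

**4.1 (The operations).** A *morphism* of admissible pairs $f:(X,\Gamma)\to(Y,\Lambda)$ is a morphism of varieties such that $f(x+\gamma)=f(x)+\varphi(\gamma)$ for some homomorphism $\varphi:\Gamma\to\Lambda$. Its graph $G_f$ is a flat of $X\times Y$, isomorphic to $(X,\Gamma)$.

The *inverse images* of a $\Lambda$-module $N$ are the usual sheaves $L_af^*N$, on which $\Gamma$ acts through $\varphi$.

Let $p:X\times Y\to Y$ be the projection and let $P$ be a $(\Gamma\times\Lambda)$-module. The group $\Gamma$ acts $\mathcal O_Y$-linearly on $Rp_*P$, and the *direct image* of $P$ is the complex of $\Lambda$-modules
$$p_+P=k\otimes^{\mathbf L}_{k[\Gamma]}Rp_*P.$$
Its cohomology is the abutment of a spectral sequence with finitely many non-zero terms $H_a(\Gamma,R^bp_*P)$. For a general morphism $f$ we put $f_+M=p_+(\operatorname{Ind}_{G_f}M)$.

**Theorem 4.2.** *If $N$ is holonomic, all the $L_af^*N$ are holonomic. If $M$ and $N$ are holonomic on the same pair, all the $\mathcal Tor_a^{\mathcal O}(M,N)$ are holonomic.*

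*Proof.* These modules are the derived restrictions of $\mathcal O_X\boxtimes N$ to $G_f$ and of $M\boxtimes N$ to the diagonal. By 2.7.2, it suffices to show that $L_ai^*M$ is holonomic when $M$ is holonomic and $i:W\hookrightarrow X$ is the inclusion of a flat.

Let $B$ be the translate of $W$ through $0$. Then $W_B^\circ=W$ and $\Gamma_B=\Gamma_W$. By 3.2, $L_ai^*M=L_ai^*M'$ for a finitely generated $\Gamma_W$-module $M'$ on $X$. A standard resolution of $M'$ restricts to a complex of standard modules on $W$. Hence $L_ai^*M$ is finitely generated.

Let $W_1\subset W$ be a flat, and let $F\subset M$ be a coherent subsheaf agreeing with $M$ on $W_1^\circ$. Then $L_ai^*F\to L_ai^*M$ is bijective at the points of $W_1^\circ$, and its source is coherent. So $L_ai^*M$ is coherent along the flats, and 3.5 applies. ∎

**Lemma 4.3.** *Let $\Sigma$ be as in 1.1, acting on $X\times Y$ by translations, and let $P$ be a finitely generated $\Sigma$-module. Then each $R^bp_*P$ is a finitely generated $\Sigma$-module on $Y$.*

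*Proof.* We use descending induction on $b$, the case $b>n$ being trivial. Take an exact sequence $0\to P'\to\operatorname{Ind}F\to P\to0$ with $F$ coherent. It gives an exact sequence
$$\operatorname{Ind}(R^bp_*F)\to R^bp_*P\to R^{b+1}p_*P'.$$
The sheaf $R^bp_*F$ is coherent because $p$ is proper. We conclude by 1.2. ∎

**Theorem 4.4.** *If $P$ is holonomic on $X\times Y$, all the $H_a(\Gamma,R^bp_*P)$ are holonomic. Consequently, for every morphism $f$ and every holonomic $M$, the complex $f_+M$ has holonomic cohomology.*

*Proof.* Write $\Phi(P)=H_a(\Gamma,R^bp_*P)$. It is computed by a Koszul complex, so by 4.3 it is finitely generated over $\Gamma\times\Lambda$. Since $\Gamma$ acts trivially on it, it is finitely generated over $\Lambda$.

Let $W\subset Y$ be a flat and put $B=X\times\{0\}$. The $B$-stable flats of $X\times Y$ are the $X\times W'$ with $W'$ a flat of $Y$. So $(X\times W)^\circ_B=p^{-1}(W^\circ)$. By 3.2 there is a finitely generated $\Gamma$-submodule $P'\subset P$ such that $P/P'$ vanishes at every point of $p^{-1}(W^\circ)$.

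Let $y\in W^\circ$. The support of any coherent subsheaf of $P/P'$ has closed image in $Y$, and this image misses $y$. Passing to the direct limit gives $(R^bp_*(P/P'))_y=0$ for all $b$. Thus $\Phi(P')\to\Phi(P)$ is bijective at $y$.

By 4.3 with $\Sigma=\Gamma$, the sheaf $\Phi(P')$ is finitely generated over $\Gamma$, which acts trivially on it. So it is coherent. Hence $\Phi(P)$ is coherent along the flats, and it is holonomic by 3.5. The last assertion follows from 2.7. ∎

**Corollary 4.5.** *If $M$ and $N$ are holonomic, all the spaces $\operatorname{Ext}^i_\Gamma(M,N)$ are finite-dimensional.*

*Proof.* Let $P=\operatorname{Ind}F$ be standard and let $I$ be an injective module. Since $\operatorname{Ind}$ is exact, $I$ is injective as a sheaf. So $P^\vee\otimes I\simeq\operatorname{Ind}(F^\vee\otimes I)$ has no higher cohomology, and its global sections form a free $k[\Gamma]$-module. Their coinvariants are
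$$\operatorname{Hom}_{\mathcal O}(F,I)=\operatorname{Hom}_\Gamma(P,I).$$
This identification is natural in $P$ and $I$: a section is an $\mathcal O$-linear map $P\to I$ vanishing on almost all summands, and it is sent to the sum of its $\Gamma$-conjugates.

Apply this to a standard resolution $P_\bullet$ of $M$ and an injective resolution of $N$. The ring $k[\Gamma]$ and the local rings of $X$ have finite global dimension, so arbitrary complexes of flat modules compute derived tensor products over them. Since $P_\bullet^\vee\simeq M^*[-n]$, we get
$$\mathbf R\operatorname{Hom}_\Gamma(M,N)\simeq p_+(M^*\otimes^{\mathbf L}N)[-n],$$
where $p$ is the projection to a point. We conclude by 2.8, 4.2 and 4.4. ∎

The next statement has analogues on tori [LS91] and for perverse sheaves on semi-abelian varieties [FK00].

**Proposition 4.6.** *Let $M$ be holonomic and let $p$ be the projection to a point. The support of the $k[\Gamma]$-module $H^b(X,M)$ has codimension at least $b$. In particular*
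$$\chi(p_+M)=\operatorname{rk}_{k[\Gamma]}H^0(X,M)\ge0.$$

*Proof.* Let $N$ be a model. By 1.3, for large $j$ the number $\chi(N_j\otimes L^m)$ is a polynomial $\Pi(j,m)$. Its total degree is at most $n$, since $0\le\Pi(j,m)\le h_N(\max(j,m))$ for large $j$ and $m$.

Let $G_j^c$ be the restriction of $N_j$ to the intersection of $c$ general members of $|L|$, for $0\le c\le n+1$. For $m\ge m_0+c$, the sheaf $G_j^c\otimes L^m$ has no higher cohomology, and its $h^0$ is the $c$-th difference of $\Pi$ in $m$. By monotonicity in $m$, $h^0(G^c_j\otimes L^m)=O(j^{n-c})$ for every fixed $m$. Moreover,
$$h^b(G_j^c\otimes L^{m-1})\le h^b(G_j^c\otimes L^m)+h^{b-1}(G_j^{c+1}\otimes L^m).$$
Induction on $b$ and descending induction on $m$ give $h^b(G_j^c\otimes L^m)=O(j^{n-c-b})$. In particular $h^b(N_j)=O(j^{n-b})$.

By 4.3, $\bigoplus_jH^b(X,N_j)$ is a finitely generated graded $k[T_0,\dots,T_n]$-module, and its localization is $H^b(X,M)$. This proves the first assertion. The second follows because $\sum_a(-1)^a\dim H_a(\Gamma,Q)=\operatorname{rk}Q$ for every finitely generated $k[\Gamma]$-module $Q$. ∎

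## 5. Holonomicity of integrable systems

**Theorem 5.1.** *Let $V$ be an integrable system on $(X,\Gamma)$.*

1. *$V$ has a smallest lattice $V_{\min}$, and it is holonomic.*
2. *There is a coherent subsheaf $F\subset V$ with generic stalk $V$ such that, outside a finite union of proper flats, $F$ is locally free and $e_iF=F$ for $i=1,\dots,n$.*
3. *If no flat has codimension one, for example if $X$ is simple and $n\ge2$, then $V$ is the generic stalk of a $\Gamma$-equivariant vector bundle.*

*Proof.* 1. By 3.4 and 2.7.1 there is a holonomic lattice of minimal length. The intersection of two lattices is a lattice, so this one is contained in all others.

2. Let $F\subset V_{\min}$ be a coherent subsheaf that agrees with $V_{\min}$ on $X^\circ$. Since $X^\circ$ is $\Gamma$-stable, $e_iF$ and $F$ agree on $X^\circ$. The set of points of $X^\circ$ at which $F$ is not free is $\Gamma$-stable and not dense. It is therefore empty, because $\Gamma$ is dense in $X$ (2.2.1).

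So the closed set on which $F$ is not free, or differs from some $e_iF$, is disjoint from $X^\circ$. Each of its finitely many generic points lies in a proper flat.

3. In this case $X^\circ$ contains all points of codimension one. The reflexive hull of $F$ is the intersection of the stalks of $F$ at these points, so it is $\Gamma$-stable. It is locally free by the density of $\Gamma$, as above. ∎

**Corollary 5.2.** *The simple holonomic modules are exactly the modules $\operatorname{Ind}_WV_{\min}$, where $W$ is a flat and $V$ is an irreducible integrable system on $(W,\Gamma_W)$.*

*Proof.* If $V$ is irreducible, every non-zero submodule of $V_{\min}$ is a lattice, so $V_{\min}$ is simple. The summands of $\operatorname{Ind}_WV_{\min}$ have disjoint supports, so this module is simple too.

Conversely, by 3.5 and 3.5a, a simple holonomic module equals $\operatorname{Ind}_WN$ with $N$ torsion-free and holonomic. Then $N$ is simple. So its generic stalk $V$ is irreducible and $N=V_{\min}$. ∎

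## 6. Application to summation

We trivialize the fibre of $L$ at each point of $\Gamma$. A section $s$ of $L^j$ then has values $s(\gamma)\in k$.

**Definition 6.1.** For a function $f:\Gamma\to k$, let $R_j(f)$ be the span of the functions
$$\gamma\longmapsto s(\gamma)f(\gamma+\delta),\qquad s\in H^0(X,L^j),\ |\delta|\le j.$$
We call $f$ *holonomic* if $\dim R_j(f)=O(j^n)$.

A *recurrence* for $f$ is a finite relation $\sum_\delta s_\delta(\gamma)f(\gamma+\delta)=0$, valid for all $\gamma\in\Gamma$, in which the $s_\delta$ are sections of a common power of $L$.

Let $\mathcal S_X$ be the equivariant $\mathcal O_X$-module whose sections on $U$ are all functions $U\cap\Gamma\to k$. It is not quasi-coherent, but the image in $\mathcal S_X$ of a quasi-coherent sheaf $G$ is. Indeed, let $U$ be affine, $g\in\mathcal O(U)$ and $v\in G(U)$. If $v$ maps to zero where $g\ne0$, then $gv$ maps to zero on $U$. So the kernel of $G\to\mathcal S_X$ is quasi-coherent.

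In particular the translates of $f$ generate a finitely generated module $M_f\subset\mathcal S_X$.

**Lemma 6.2.** *The function $f$ is holonomic if and only if the module $M_f$ is holonomic.*

*Proof.* Take $F=\mathcal O_Xf$. Then $R_j(f)\subset H^0(F_j\otimes L^j)$, so $f$ is holonomic if $M_f$ is.

The model (2.3.1) is a quotient of $\operatorname{Ind}_{\mathbb N^{n+1}}\mathcal O_X$. Applying 1.3 to the kernel shows that $H^0(N_j\otimes L^j)\subset R_j(f)$ for large $j$. This gives the converse. ∎

**Theorem 6.3.** *Let $(X,\Gamma)$ and $(Y,\Lambda)$ be admissible pairs.*

1. *The holonomic functions on $\Gamma$ form a $k$-algebra.*
2. *If $u:(X,\Gamma)\to(Y,\Lambda)$ is a morphism with $u(0)\in\Lambda$ and $g$ is holonomic on $\Lambda$, then $g\circ u$ is holonomic on $\Gamma$.*
3. *Let $f$ be holonomic on $\Gamma\times\Lambda$, and suppose that $f(\cdot,\lambda)$ has finite support for each $\lambda$. Then $\lambda\mapsto\sum_\gamma f(\gamma,\lambda)$ is holonomic.*
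4. *For every non-zero $\delta\in\Gamma$, a holonomic $f$ satisfies a recurrence $\sum_ls_l(\gamma)f(\gamma+l\delta)=0$ with the $s_l$ not all zero.*
5. *A holonomic $f$ is determined by its recurrences and finitely many of its values.*

*Proof.* By 6.2 and 2.7.1, a function is holonomic as soon as it is a section of the image of a holonomic module in $\mathcal S$. Assertions 1 and 2 therefore follow from 4.2, using the natural maps from $\mathcal O_X$, $M_f\oplus M_g$, $M_f\otimes M_g$ and $u^*M_g$ to $\mathcal S_X$.

3. Let $U\subset Y$ be open. On each member of a finite open cover of $X\times U$, a given section of $M_f$ is an $\mathcal O$-linear combination of finitely many translates of $f$. So it has finite support in $\gamma$ for each $\lambda\in U\cap\Lambda$. Summation over $\gamma$ thus defines a map $p_*M_f\to\mathcal S_Y$ which is $\mathcal O_Y$-linear, $\Lambda$-equivariant and $\Gamma$-invariant. It factors through $H_0(\Gamma,p_*M_f)$, which is holonomic by 4.4.

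4. The tuples $(s_l)_{0\le l\le j/|\delta|}$ of sections of $L^j$ form a space of dimension $\asymp j^{n+1}$. It maps linearly to $R_j(f)$, so this map has a non-zero kernel for large $j$.

5. By 3.5, the stalk of $M_f$ at $0$ is generated by the functions $f(\cdot+\delta)$ with $\delta$ in a finite set $S$. So for any $\gamma_0\in\Gamma$ there is a relation $f(\cdot+\gamma_0)=\sum_{\delta\in S}a_\delta f(\cdot+\delta)$ on a neighbourhood $U$ of $0$, with $a_\delta\in\mathcal O(U)$. Choose a section of a power of $L$ that vanishes outside $U$ but not at $0$. Multiplying by a high power of it turns the relation into a recurrence. Evaluated at $0$, this recurrence expresses the value at $\gamma_0$ of any solution in terms of its values on $S$. ∎

**6.4 (Elliptic hypergeometric terms).** We end by checking that the class contains the usual summands. Let $k=\mathbb C$ and $E=\mathbb C^*/\mathsf p^{\mathbb Z}$ with $0<|\mathsf p|<1$. Let $q\in\mathbb C^*$ be non-torsion in $E$. Take $X=E^n$ and $\Gamma=\{q^\gamma:\gamma\in\mathbb Z^n\}$, identified with $\mathbb Z^n$.

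For $n=1$, the indicator function $h$ of $\mathbb N$ is holonomic. Indeed, $R_j(h)$ lies in the span of the functions $sh$ and the functions supported on $[-j,j]$. By 6.3.1 and 6.3.2, the indicator function of the integer points of any rational polyhedron in $\mathbb R^n$ is holonomic.

Put $\theta(z)=\prod_{i\ge0}(1-\mathsf p^iz)(1-\mathsf p^{i+1}/z)$. For $m\in\mathbb Z$, define $(z)_m$ by $(z)_0=1$ and $(z)_{m+1}=(z)_m\theta(zq^m)$. Consider the meromorphic functions on $(\mathbb C^*)^n$
$$r_\gamma(x)=\mu_\gamma(x)\prod_{i=1}^\nu(a_ix^{\lambda_i})_{\lambda_i\cdot\gamma}^{\ \epsilon_i}\qquad(\gamma\in\mathbb Z^n).$$
Here $a_i\in\mathbb C^*$, $\lambda_i\in\mathbb Z^n\setminus\{0\}$ and $\epsilon_i=\pm1$. The $\mu_\gamma$ are non-zero multiples of Laurent monomials satisfying $\mu_{\gamma+\delta}(x)=\mu_\gamma(x)\mu_\delta(q^\gamma x)$, so the $r_\gamma$ satisfy the same identity. We impose the usual ellipticity (balancing) condition: each $r_\gamma$ descends to a rational function on $X$. The associated *elliptic hypergeometric term* is $t(\gamma)=r_\gamma(1,\dots,1)$.

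**Proposition 6.5.** *Let $h$ be the indicator function of the integer points of a rational polyhedron. Suppose that $r_\gamma$ is regular at the origin of $X$ whenever $h(\gamma)=1$. Then $ht$, extended by zero, is holonomic.*

*Proof.* We write $X$ additively. Let $c\ge1$ be an integer bounding the absolute values of the entries of the $\lambda_i$. For $|\delta|\le j$, the polar divisor of $r_\delta$ is bounded by
$$D_j=\sum_i\sum_{|l|\le cj}\operatorname{div}\theta(a_iq^lx^{\lambda_i}),$$
which is algebraically equivalent to $(2cj+1)D_0$. Choose $b$ such that $L^b(-D_0)$ is ample. Fix $j\ge1$ and put $m=b(2cj+1)$.

Let $y\in X(\mathbb C)$ be very general, so that $y+\Gamma$ misses all the divisors $D_l$. Put $f_y(\gamma)=h(\gamma)r_\gamma(y)$. Let $D$ be the translate of $D_j$ by $-y$. The bundle $L^m(-D)$ is globally generated, so $L^m$ has a section $\sigma$ that vanishes on $D$ and at no point of the countable set $\Gamma$. For $s\in H^0(L^j)$ and $|\delta|\le j$,
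$$\frac{\sigma(\gamma)}{r_\gamma(y)}\,s(\gamma)f_y(\gamma+\delta)=\sigma(\gamma)s(\gamma)r_\delta(y+\gamma)\,h(\gamma+\delta),$$
and $\sigma s\,r_\delta(y+\cdot)$ is a global section of $L^{m+j}$. Hence
$$\dim R_j(f_y)\le\dim R_{m+j}(h)\le Cj^n,$$
with $C$ independent of $j$ and $y$.

This bound says that all minors of size greater than $Cj^n$ vanish in the matrix $\big(s(\gamma)f_y(\gamma+\delta)\big)$, with rows indexed by $(s,\delta)$ and columns by $\gamma$. The entries are rational functions of $y$, regular at $y=0$. So these minors vanish at $y=0$ as well, and $\dim R_j(ht)\le Cj^n$. ∎

By 6.3, every sequence built from such terms by sums, products, integral affine substitutions and finite multiple summations is holonomic. It therefore satisfies a non-trivial linear recurrence with theta function coefficients in each of its variables.
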